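\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Local systems and Stein strata]
{Local systems on hypersurface complements with Stein strata,
by induction on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denham and Suciu proved a vanishing theorem for local systems on the
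complement of an arrangement of hypersurfaces with Stein strata. We prove
it in full generality by one short induction. They also asserted that
every such complement is a duality and abelian duality space. This is
false, as a line and a conic in the plane show. Our induction gives a
sharp replacement, with the asserted conclusion whenever the tori at
infinity inject into the fundamental group, respectively its
abelianization. The duality properties of linear, toric, and elliptic
arrangements remain valid.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Duality spaces and local systems}
Let $U$ be a connected space of finite homotopy type, with fundamental
group $G$. It is a \emph{duality space} of dimension $n$ if $H^*(U,\Z G)$
is concentrated in degree $n$, where it is non-zero and torsion-free
\cite{BE}. The same requirement on $H^*(U,\Z G^{\ab})$ defines an
\emph{abelian duality space}. The second property forces the
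characteristic varieties of $U$ to propagate \cite{DSY2}.

\subsection{Arrangements of smooth hypersurfaces}
Let $Y$ be a compact, connected complex manifold of dimension $n$. An
\emph{arrangement} in $Y$ is a finite set $\A$ of closed, connected, smooth
hypersurfaces such that, for each $x\in Y$, the set $\A_x$ of those through
$x$ consists of linear hyperplanes in some chart centered at $x$. Let
$U=Y\setminus\bigcup\A$ and $G=\pi_1(U)$. The \emph{strata} are the
connected components of the level sets of $x\mapsto\A_x$. They are the
complements of the restrictions of $\A$, and $U$ is one of them. Following
Denham and Suciu \cite{DS}, we call $\A$ \emph{recursively Stein} if every
stratum is a Stein manifold.

A choice of building sets determines \emph{nested tori} $U_S\simeq
(S^1)^{|S|}$, which map to $U$ near its boundary (see \S\ref{ss:nested}).
A local system $A$ on $U$ is \emph{maximal Cohen--Macaulay} (MCM) if
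$H^i(U_S,A)=0$ for all $i<|S|$ and all nested tori. This is the depth
condition of \cite[Definitions 2.5 and 2.6]{DS}, imposed on the pullback
of $A$ to $\pi_1(U_S)$. The main vanishing theorem of that paper is the
following.

\begin{theorem}[{\cite[Theorem 2.7]{DS}}]\label{thm:mcm}
If $\A$ is recursively Stein and $A$ is MCM, then $H^i(U,A)=0$ for all
$i\ne n$.
\end{theorem}

From it, \cite[Theorem 1.1]{DS} deduces that the complement of any
non-empty, recursively Stein arrangement in a projective manifold is a
duality and abelian duality space of dimension $n$. \emph{That statement is
false as printed.} It fails for $\C\subset\PP^1$, and Example
\ref{ex:conic} gives a complement which has neither property in any
dimension. The deduction uses \cite[Lemma 2.4]{DS}, which claims that
$\pi_1(U_S)\to G$ is always injective.

We prove instead a theorem which needs no additional hypothesis, and which
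accounts for the failure of injectivity. It refers to the \emph{corners}
of $U$, a finite family of maps $(\C^*)^s\to U$ given by an elementary
recursion (Definition \ref{def:corner}). For a normal crossing divisor,
one may take the usual punctured polydiscs.

\begin{theorem}\label{thm:dual}
Let $\A$ be recursively Stein, and let $Q$ be a quotient of $G$. Suppose
that, for every corner $T\to U$, the kernel of $\pi_1(T)\to Q$ has rank at
most $\delta$. Then $H^*(U,\Z Q)$ is non-zero and concentrated in degrees
$n-\delta\le i\le n$, and $H^{n-\delta}(U,\Z Q)$ is torsion-free.

In particular, $U$ is a duality space of dimension $n$ if its corners
inject into $G$, and an abelian duality space of dimension $n$ if they
inject into $G^{\ab}$.
\end{theorem}

By Lemma \ref{lem:nested}, the theorem also holds with nested tori in place
of corners. Hence it gives the conclusion of \cite[Theorem 1.1]{DS} in
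every case where the injectivity used in that paper is true.

Both theorems come from Theorem \ref{thm:main}. Its proof uses the Leray
spectral sequence, Poincar\'e duality, and the bound on the homotopy
dimension of a Stein manifold. The point is that the local model of any
arrangement is the product of a torus with the complement of a
\emph{recursively Stein} arrangement of smaller dimension. If the statement
allows a passive factor to hold the torus, it supplies its own local input.
We then need neither the combinatorial covers of \cite{DSY1}, nor the
vanishing theorem for linear arrangements proved there, nor any depth
computation for coinvariant modules. Wonderful models appear only when we
translate the hypothesis of Theorem \ref{thm:mcm}.

Several ingredients are borrowed. The count of degrees on Stein strata is
that of \cite{DSY1,DS}. Induction on rank, with a factor $\C^*$ split off,
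was used for linear arrangements by Davis, Januszkiewicz, Leary, and Okun
\cite{DJLO}. The Leray spectral sequence of $U\subset Y$ is a standard tool
here \cite{To,Du}. The closest later work is by Liu, Maxim, and Wang
\cite[Theorem 1.1]{LMW2}. They take a normal crossing boundary with Stein
strata, \emph{assume} that local fundamental groups inject into $G$, and
use Sabbah's specialization functor to prove a vanishing theorem for
arbitrary perverse sheaves twisted by the group ring.

\subsection{Linear, elliptic, and toric arrangements}
The principal application in \cite{DS} depends on the faulty lemma, but it
is correct. We prove it in Section \ref{sec:apps}.

\begin{theorem}\label{thm:apps}
Write $r$ for the corank of an arrangement. The following are duality and
abelian duality spaces:
\begin{enumerate}
\item the complement of a non-empty hyperplane arrangement in $\C^n$ or
$\PP^n$, with dimension $n-r$;
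\item the complement of a toric arrangement in $(\C^*)^n$, with dimension
$n$;
\item the complement of a non-empty elliptic arrangement in $E^n$, with
dimension $n+r$.
\end{enumerate}
\end{theorem}

For earlier treatments of the linear case, see \cite{DJLO,DSY2}. Abelian
duality in the first two cases was also obtained in \cite{LMW1}, by means
of the Mellin transformation.

\section{Hypersurface arrangements}

\subsection{Local structure}
Let $x$ lie in a stratum of codimension $r$. A chart at $x$ identifies a
neighborhood with a product of balls $B'\times B\subset\C^{n-r}\times V$,
where $V=\C^r$, in such a way that
\begin{equation}\label{eq:local}
U\cap(B'\times B)=B'\times(B\cap M_x).
\end{equation}
Here $M_x\subset V$ is the complement of a central arrangement which is
essential, that is, whose hyperplanes meet only in $0$. The stratum is
$B'\times\{0\}$. Shrinking radially, we identify $M_x$ with the slice
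$\{0\}\times(B\cap M_x)$ of $U$.

Suppose $r>0$. Choose a splitting $V=V_1\oplus\dots\oplus V_k$, with all
$V_i\neq0$, for which $M_x$ is a product of arrangement complements
$M_i\subset V_i$. One may always take $k=1$. Put
\[
P_x=\prod_i\PP(M_i)\ \subset\ \prod_i\PP(V_i).
\]
Choosing an equation $\ell_i$ for one hyperplane in each factor, we get
\begin{equation}\label{eq:split}
M_x\cong(\C^*)^k\times P_x,\qquad (w_i)\mapsto\big((\ell_i(w_i)),([w_i])\big).
\end{equation}
The space $P_x$ is the complement of an arrangement in a compact manifold
of dimension $r-k<n$. \emph{This arrangement is recursively Stein.} Indeed,
by essentiality, each factor of a stratum is a projective subspace from
which at least one hyperplane has been removed, so it is affine.

\begin{definition}\label{def:corner}
The \emph{corners} of $U$ are defined by recursion on $n$. Pick a point in
each stratum. The point picked in $U$ is a corner, viewed as a map
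$(\C^*)^0\to U$. For each of the other points $x$, pick a chart, a
decomposition \eqref{eq:split}, and a family of corners for $P_x$. Every
corner $c\colon T\to P_x$ then yields a corner of $U$ at $x$, namely
\[
\id\times c\colon\ (\C^*)^k\times T\longrightarrow(\C^*)^k\times P_x
\cong M_x\subset U.
\]
\end{definition}

Our results hold for any way of making these choices.

\subsection{The main result}
A Stein manifold $X$ of dimension $d$ has the homotopy type of a
CW-complex of dimension at most $d$ (Andreotti--Frankel; see
\cite[Theorem 7.2]{Mi}). Together with Poincar\'e duality, this shows that
every local system $L$ of abelian groups on $X$ satisfies
\begin{equation}\label{eq:stein}
H^p(X,L)=0\ \text{ for }p>d,\qquad
H^p_c(X,L)\cong H_{2d-p}(X,L)=0\ \text{ for }p<d.
\end{equation}
Below, dimensions are complex, and a local system and its pullbacks are
denoted by the same letter.

\begin{theorem}\label{thm:main}
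Let $\A$ be recursively Stein, $F$ a manifold, $A$ a local system on
$F\times U$, and $m$ an integer. Suppose that, for every corner $T\to U$,
\[
H^i(F\times T,A)=0\quad\text{for } i<m+\dim T.
\]
Then $H^i(F\times U,A)=0$ for $i<m+n$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $F$, $A$, and $m$ at once. Let $f\colon
F\times U\to Y$ be the projection followed by the inclusion, and set
$\HH^q=R^qf_*A$. In \eqref{eq:local}, replace $B'$ by any smaller ball and
$B$ by a smaller concentric ball. The preimage under $f$ changes by a
homotopy equivalence. Hence $\HH^q$ is locally constant along each stratum,
with stalk $H^q(F\times M_x,A)$ at $x$.

Let $X$ be a stratum of codimension $r$, with chosen point $x$. We claim
that
\begin{equation}\label{eq:stalk}
\HH^q|_X=0\quad\text{for } q<m+r.
\end{equation}
For $r=0$, this is the hypothesis for the corner $\{x\}$. For $r>0$, write
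\[
F\times M_x=\big(F\times(\C^*)^k\big)\times P_x .
\]
The hypothesis for the corners of $U$ at $x$ is precisely the hypothesis of
the theorem for $P_x$, with $F\times(\C^*)^k$ in place of $F$ and $m+k$ in
place of $m$. By induction, $H^q(F\times M_x,A)=0$ for $q<(m+k)+(r-k)$,
which is \eqref{eq:stalk}.

Now let $p+q<m+n$. For each stratum $X$, either $p<\dim X$ or
$q<m+\operatorname{codim}X$. So $H^p_c(X,\HH^q)=0$, by \eqref{eq:stein} or
\eqref{eq:stalk}. The union $Y_d$ of the strata of dimension at most $d$ is
compact, and the exact sequences
\[
\bigoplus_{\dim X=d}H^p_c(X,\HH^q)\longrightarrow H^p(Y_d,\HH^q)
\longrightarrow H^p(Y_{d-1},\HH^q)
\]
give $H^p(Y,\HH^q)=0$. The Leray spectral sequence
$H^p(Y,\HH^q)\Rightarrow H^{p+q}(F\times U,A)$ finishes the proof.
\end{proof}

\subsection{Group ring coefficients}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\kk$ be $\Z$ or $\Z/p$, with $p$ prime. Consider a corner
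$T=(\C^*)^s$, and let $K$ be the kernel of $\Z^s\to Q$, of rank
$e\le\delta$. As a $\Z^s$-module, $\kk Q$ is a direct sum of copies of
$\kk[\Z^s/K]$. Since $T\simeq\R^s/\Z^s$, it follows that $H^i(T,\kk Q)$ is a
direct sum of copies of
\[
H^i_c(\R^s/K,\kk)=H^i_c\big((S^1)^e\times\R^{s-e},\kk\big),
\]
which vanishes for $i<s-\delta$. Theorem \ref{thm:main}, with $F$ a point
and $m=-\delta$, gives $H^i(U,\kk Q)=0$ for $i<n-\delta$.

The groups with $i>n$ vanish by \eqref{eq:stein}. Since
$H^{n-\delta-1}(U,(\Z/p)Q)=0$, multiplication by $p$ is injective on
$H^{n-\delta}(U,\Z Q)$. Finally, the pair $(Y,\bigcup\A)$ can be
triangulated, so $U$ is homotopy equivalent to a finite complex. Its
cochains with coefficients in $\Z Q$ form a bounded complex of free right
$\Z Q$-modules. Were that complex acyclic, it would be contractible, and
applying $-\otimes_{\Z Q}\Z$ would give the absurdity $H^0(U,\Z)=0$.
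\end{proof}

The bound $n-\delta$ is attained by
$\C^\delta\times(\C^*)^{n-\delta}\subset(\PP^1)^n$. In the next example,
both ends of the range occur.

\begin{example}\label{ex:conic}
Let $\A$ consist of the conic $xy=z^2$ and the line $z=0$ in $\PP^2$. They
cross transversally at two points. The strata are these points, two copies
of $\C^*$, and the affine surface
\[
U=\{(x,y)\in\C^2 : xy\ne1\}.
\]
So $\A$ satisfies all the hypotheses of \cite[Theorem 1.1]{DS}.

The functions $x$ and $1-xy$ identify $U\setminus\{x=0\}$ with $(\C^*)^2$,
whose fundamental group surjects onto $G$. The first generator lies in the
line $y=0$, so it is trivial in $G$. The second has infinite order, because
$1-xy$ does not vanish on $U$. Thus $G=G^{\ab}=\Z$, and
\[
H^0(U,\Z G)=0,\qquad H^1(U,\Z G)=H^1(G,\Z G)=\Z .
\]
The alternating sum of the $\Z G$-ranks of the modules $H^i(U,\Z G)$ is
$\chi(U)=\chi(\C^2)-\chi(\C^*)=1$. Hence $H^2(U,\Z G)$ is non-zero too.
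Therefore $U$ is neither a duality space nor an abelian duality space, of
any dimension.
\end{example}

\begin{remark}
The proof of \cite[Lemma 2.4]{DS} constructs a surjection of differential
graded algebras, and then treats it as a surjection on $H^1$. However, the
generators $e_W$ which give surjectivity need not be cocycles. The example
$U=\C$ also contradicts Theorems 1.3 and 1.5(1) of \cite{DS} as printed. We
do not revisit those two statements.
\end{remark}

\subsection{Nested tori}\label{ss:nested}
It remains to match corners with the language of \cite{DS}. We recall the
construction of De Concini and Procesi \cite{DP}. Let $M\subset V$ be the
complement of an essential central arrangement. A \emph{building set} $\G$
is a set of proper flats with the following property: for each proper flat
$Z$, the minimal members $Z_1,\dots,Z_k$ of $\G$ containing $Z$ give an
isomorphism $V/Z\cong\bigoplus V/Z_i$. In particular, $\G$ contains all the
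hyperplanes. The closure $\widetilde V$ of $M$ in
$V\times\prod_{Z\in\G}\PP(V/Z)$ is smooth, and $\widetilde V\setminus M$ is a
normal crossing divisor. A \emph{nested torus} $U_S$ is the part of $M$ in a
small polydisc around a point of $\widetilde V$. Here $S$ is the set of
boundary components through that point. The nested tori of $U$ are those of
the spaces $M_x$, for one point $x$ in each stratum and an arbitrary
building set at each such point.

\begin{lemma}\label{lem:nested}
The corners can be chosen so that each corner at $x$ is homotopic to a
composite $T\to U_S\subset M_x$, in which the first map is a homotopy
equivalence.
\end{lemma}

\begin{proof}
We show by induction on $\dim V$ that this can be done with nested tori
centered over $0\in V$. For $V=0$ there is nothing to prove. Otherwise, take
the splitting $V=\bigoplus V_i$, with $V_i=V/Z_i$, that $\G$ assigns to the
flat $0$. Let $p=([v_1],\dots,[v_k])$ be the point picked in a stratum of
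$\prod\PP(V_i)$. Changing the forms $\ell_i$ in \eqref{eq:split} only
reparametrizes the corners, so we may assume that $\ell_i(v_i)=1$. Then
$H=\{\ell_1=\dots=\ell_k=1\}\subset V$ is an affine chart in which $p$ is the
point $v=(v_1,\dots,v_k)$.

Let $Z$ be the smallest flat containing $v$. It contains every $v_i$, so
the affine map $H\to V/Z$ is onto. This map identifies the local model $M_p$
with the complement of the arrangement induced in $V/Z$. We give that
arrangement the building set $\{Z'\in\G: Z'\supseteq Z\}$.

The closure of $M$ in $V\times\prod\PP(V_i)$ is the product of the blowups
of the $V_i$ at $0$. It has the chart $\C^k\times H$, which maps to $V$ by
$(t,w)\mapsto(t_1w_1,\dots,t_kw_k)$. Every $Z'\in\G$ contains some $Z_i$, so
in this chart the map $M\to\PP(V/Z')$ is $(t,w)\mapsto[w\bmod Z']$. It does
not depend on $t$, and it is regular near $w=v$ unless $Z'\supseteq Z$.
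Consequently, over a neighborhood of $(0,v)$, the model $\widetilde V$ is the
product of a polydisc in $\C^k$, a ball, and the model of $V/Z$ over a
neighborhood of $0$. The boundary is the union of $\{t_1\cdots t_k=0\}$ and
the boundary of the last factor. So the product of $(\C^*)^k$ with a nested
torus of $M_p$ over $0$ is, up to homotopy, a nested torus of $M$ over $0$.
The induction hypothesis for $V/Z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mcm}]
Choose corners as in Lemma \ref{lem:nested}. The MCM condition gives the
hypothesis of Theorem \ref{thm:main}, with $F$ a point and $m=0$. So
$H^i(U,A)=0$ for $i<n$. For $i>n$, use \eqref{eq:stein}.
\end{proof}

\begin{remark}
The generic vanishing theorem \cite[Theorem 1.2]{DS} follows as well. Its
hypothesis makes $\gamma-1$ invertible on $A$ for each standard generator
$\gamma$ of $\pi_1(U_S)$. Since $\gamma-1$ acts by zero on $H^*(U_S,A)$,
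these groups vanish for $S\neq\emptyset$.
\end{remark}

\section{Applications}\label{sec:apps}

\subsection{An injectivity criterion}
Say that $\A$ has \emph{enough units} if, for all $x\in Y$ and $W\in\A_x$,
some meromorphic function on $Y$ with no zeros or poles in $U$ is a local
equation for $W$ at $x$. The arrangement defining $P_x$ always has enough
units: take $\ell/\ell'$, where $\ell'$ defines a hyperplane of the same
factor which misses the given point.

\begin{lemma}\label{lem:units}
Every corner at $x$ injects into $H_1(M_x,\Z)$. If $\A$ has enough units,
then every corner injects into $H_1(U,\Z)=G^{\ab}$.
\end{lemma}

\begin{proof}
We prove both claims by induction on $n$. The second claim for $P_x$ says
that each corner $c$ of $P_x$ is injective on $H_1$. Hence so is
$\id\times c$, which is the first claim. If $\A$ has enough units, they
define a map $U\to(\C^*)^{\A_x}$. The composite $H_1(M_x,\Z)\to
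H_1(U,\Z)\to\Z^{\A_x}$ sends the basis of meridians to the standard basis,
and the second claim follows.
\end{proof}

By Theorem \ref{thm:dual}, the complement of a recursively Stein arrangement
with enough units is both a duality and an abelian duality space of
dimension $n$. The first claim also shows that the corners inject into $G$
whenever all the groups $\pi_1(M_x)$ do, as is assumed in \cite{LMW2}.

\subsection{Linear, toric, and elliptic arrangements}

\begin{proof}[Proof of Theorem \ref{thm:apps}]
(1) In the affine case, add the hyperplane at infinity. The complement is
then $\C^r\times P$, where $P$ is the complement of an essential arrangement
in $\PP^{n-r}$. We have seen that such an arrangement is recursively Stein
and has enough units.

(2) We use the compactification of De Concini and Gaiffi \cite{DG}. Write
the connected hypersurfaces of the arrangement as $\{\chi=a\}$, with $\chi$ a
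primitive character. Take the complete fan cut out by the coordinate
hyperplanes and the hyperplanes $\chi^\perp$, and refine it to a smooth fan
\cite[\S2.6]{Fu}. Let $Y$ be the resulting toric variety. Let $\A$ consist of
its toric divisors and the closures of the given hypersurfaces.

Each torus orbit has the form $O=\{0\}\times(\C^*)^{n-s}$ in a chart
$\C^s\times(\C^*)^{n-s}$ whose coordinates $z_j$ are characters. As $\chi$
does not change sign on any cone, we may assume, after inverting $\chi$ and
$a$ if necessary, that $\chi$ is a regular monomial on this chart. If it
involves one of $z_1,\dots,z_s$, then it vanishes on $O$, and the closure of
$\{\chi=a\}$ misses $O$. Otherwise, that closure has the equation $\chi-a$.
So, at a point of $O$, the members of $\A$ are hyperplanes in the coordinates
$z_1,\dots,z_s,\log z_{s+1},\dots,\log z_n$. Their equations $z_j$ and
$\chi-a$ are units on $U$. Each stratum in $O$ is a coset of a subtorus with
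finitely many hypersurfaces removed, so it is affine. Thus $\A$ is a
recursively Stein arrangement with enough units.

(3) Here corners need not inject into $G^{\ab}$, as a once-punctured
elliptic curve shows. Following an idea of Bhatt, Schnell, and Scholze
\cite{BSS}, we pass instead to the universal cover of the abelian variety.

Let the arrangement consist of fibers $\phi_i^{-1}(e_i)$ of non-zero
homomorphisms $\phi_i\colon E^n\to E$. Let $K$ be the identity component of
$\bigcap\ker\phi_i$, so that $Y=E^n/K$ has dimension $d=n-r$. The complement
is homeomorphic to $K\times U$, where $U\subset Y$ is the preimage of
$\prod_i(E\setminus\{e_i\})$ under a finite map. In particular, $U$ is affine.
By the K\"unneth formula, the factor $K\cong(S^1)^{2r}$ shifts cohomology
with either kind of group ring coefficients by $2r$. By the last paragraph
of the proof of Theorem \ref{thm:dual}, it therefore suffices to show that
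$H^i(U,\kk Q)=0$ for $i<d$, where $Q$ is $G$ or $G^{\ab}$, and $\kk$ is $\Z$
or $\Z/p$.

Let $\pi\colon\C^d\to Y$ be the universal cover, and let $j\colon U\to Y$ and
$\tilde\jmath\colon\pi^{-1}(U)\to\C^d$ be the inclusions. The surjection
$G\to\pi_1(Y)$ factors through $Q$, so $\kk Q=\pi_!L$ for a local system $L$
on $\pi^{-1}(U)$. The natural map $\pi_!R\tilde\jmath_*L\to Rj_*\pi_!L$ is an
isomorphism on stalks, because each $M_x$ has finite homotopy type, so that
its cohomology commutes with direct sums. As $Y$ is compact, we obtain
\[
H^i(U,\kk Q)\cong H^i_c(\C^d,R\tilde\jmath_*L).
\]
Now apply the Stein form of Artin's vanishing theorem
\cite[Theorem 10.3.8]{KS}. It concerns a bounded, weakly $\C$-constructible
complex $\mathcal K$ on a Stein manifold. If $\iota_X^!\mathcal K$ has no
cohomology in degrees below $-\dim X$, for each stratum inclusion $\iota_X$,
then the compactly supported cohomology of $\mathcal K$ vanishes in negative
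degrees. The complex $\mathcal K=R\tilde\jmath_*L[d]$ qualifies: it restricts
to $L[d]$ on the open stratum, and $\iota_X^!\mathcal K=0$ for all the others.
This gives the required vanishing for $i<d$.
\end{proof}

\end{document}
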